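# A short proof that large covers of a Sinai billiard have real Ruelle resonances near 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomine proved that, on the finite covers of a finite-horizon Sinai billiard given by sublattices of $\mathbb Z^2$, all Ruelle resonances near the unit circle are real and positive, and that their number is comparable to the degree of the cover. We give a shorter proof of the full statement. It needs no central limit theorem, no expansion of the leading eigenvalue, no regularity or multiplication of eigendistributions, and no dual or time-reversed Banach space.

## 1. Introduction

### The theorem

Remove from the torus finitely many disjoint closed convex obstacles with $C^3$ boundaries of positive curvature, and assume that the horizon is finite. Let $T:M\to M$ be the collision map, in the usual coordinates $(\ell,\theta)$. It preserves the probability measure $\mu$ proportional to $\cos\theta\,d\ell\,d\theta$.

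The collision map of the periodic table in the plane is $(x,p)\mapsto(Tx,p+F(x))$, where $F:M\to\mathbb Z^2$ takes finitely many values. The time reversal $\iota(\ell,\theta)=(\ell,-\theta)$ preserves $\mu$ and satisfies, almost everywhere,
$$
\iota\circ T=T^{-1}\circ\iota,\qquad F\circ\iota=-F\circ T^{-1}. \tag{1}
$$

Throughout, $\Lambda\subset\mathbb Z^2$ is a lattice of rank 2 and $G=\mathbb Z^2/\Lambda$. The billiard on $\mathbb R^2/\Lambda$ has collision map
$$
T_\Lambda(x,g)=(Tx,\,g+F(x))\qquad\text{on } M\times G .
$$
Its transfer operator $P_\Lambda f=f\circ T_\Lambda^{-1}$ acts on the anisotropic Banach space $\mathcal B_\Lambda$ of Demers and Zhang [DZ1]. The *Ruelle resonances* are its eigenvalues of modulus greater than the essential spectral radius. We count them with algebraic multiplicity.

**Theorem** (Thomine [T, Theorem 1.1]). *For every sufficiently small $\delta>0$ there is $c>0$ such that, for every $\Lambda$,*
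$$
\operatorname{Sp}(P_\Lambda)\subset\{|z|\le 1-\delta\}\cup[1-\delta,1],
$$
*and the number $N_\Lambda$ of resonances in $[1-\delta,1]$ satisfies*
$$
c\,|G|<N_\Lambda\le |G| .
$$
*In particular, $P_\Lambda$ has resonances other than $1$ whenever $|G|$ is large enough.*

### Previous work

We know of no proof of the full statement other than Thomine's. Like the work of Jakobson, Naud and Soares on hyperbolic surfaces [JNS], it splits $P_\Lambda$ into twisted operators $P_\xi$, with $\xi\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We keep this splitting. The substance of the theorem then lies in two facts:

- **Aperiodicity:** the spectral radius $r(P_\xi)$ is less than $1$ for every $\xi\neq0$.
- **Reality:** the leading eigenvalue $\lambda(\xi)$ of $P_\xi$ is real for small $\xi$.

Aperiodicity goes back to Szász and Varjú [SV], who worked with Young towers. See [DPZ] for twisted operators on the Demers–Zhang spaces.

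Thomine gives his own proof of aperiodicity. He adapts an argument of [DZ1] to show that peripheral eigendistributions are bounded functions, and an argument of [DL] to show that their products lie in the Banach space. The peripheral spectra therefore form a group. He shows that this group is finite, using the second-order expansion of $\lambda$ and the non-degeneracy of the central limit theorem for $F$. Mixing of the finite covers then makes the group trivial.

For reality, he compares three operators: one on the Banach space, one on its dual, and one on its image under time reversal.

### What is new

The theorem is Thomine's. Our contribution is the proof, which makes three changes.

1. **Aperiodicity.** The mean ergodic theorem shows that $r(P_\xi)=1$ exactly when a *measurable* eigenfunction exists, and powers of measurable eigenfunctions need no regularity theory. The set of such $\xi$ is closed, and a non-trivial closed subgroup of a torus contains a non-zero rational point. So we never prove finiteness, and we need neither the expansion of $\lambda$ nor the central limit theorem.
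2. **Reality.** The number $\lambda(\xi)$ is a limit of ratios of characteristic functions of symmetric random variables. No auxiliary space or operator is needed.
3. **The twisted operators.** We read their properties off the untwisted operators on the covers. This removes the multiplier lemma and the weighted versions of the Lasota–Yorke estimates.

The use of finite covers to exclude rational twists is Thomine's idea. The link between twisted operators and characteristic functions is that of the Nagaev–Guivarc'h method [GH]. Applying time reversal at finite time, before passing to the limit, is familiar from fluctuation theorems; see [DRZ].

## 2. Background

We use the following facts from the Demers–Zhang theory of the *untwisted* transfer operator. They also underlie [T], and the appendix gives their sources. Write $\mathcal B=\mathcal B_{\mathbb Z^2}$.

**(B1) The spaces.** The space $(\mathcal B,\|\cdot\|)$ is the completion of a space $\mathcal D$ of functions on $M$, which contains $\mathbf 1$ and is a dense subspace of $L^1(\mu)$. For $\varphi\in C^1(M)$, the functional $\langle f,\varphi\rangle=\int f\varphi\,d\mu$ extends continuously to $\mathcal B$, and these functionals separate the points of $\mathcal B$. Moreover $\mathcal B_\Lambda=\mathcal B^G$, and $P_\Lambda^nf=f\circ T_\Lambda^{-n}$ as distributions for $f\in\mathcal D^G$ and $n\ge 0$.

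**(B2) The Lasota–Yorke inequality.** There is a norm $|\cdot|_w\le\|\cdot\|$ for which the unit ball of $\mathcal B$ is totally bounded. Extend both norms to $\mathcal B^G$ by taking the maximum over components. There are $K>0$ and $\sigma\in(0,1)$, independent of $\Lambda$, such that
$$
\|P_\Lambda^nh\|\le K\sigma^n\|h\|+K|h|_w\qquad(h\in\mathcal B^G,\ n\ge0).
$$

**(B3) Each table has a spectral gap.** For each $\Lambda$, the number $1$ is an algebraically simple eigenvalue of $P_\Lambda$, and the rest of the spectrum lies in a disc centred at $0$ of radius less than $1$. This radius depends on $\Lambda$.

We also use two standard results on bounded operators.

- *Hennion's theorem* [H]. An operator on $\mathcal B$ satisfying the inequality in (B2) has essential spectral radius at most $\sigma$. Its spectrum in $\{|z|>\sigma\}$ thus consists of isolated eigenvalues of finite multiplicity.
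- *Perturbation theory* [K, Chapter IV, §3]. The spectrum, and hence the spectral radius, is upper semicontinuous for the operator norm. An isolated simple eigenvalue persists under small perturbations, and it and its spectral projection vary continuously.

## 3. Splitting the covers

Write $e(t)=e^{2\pi it}$. For $\xi\in\mathbb T^2$ put
$$
U_\xi f=\big(e(\xi\cdot F)\,f\big)\circ T^{-1}.
$$
This is an isometry of $L^1(\mu)$ and a unitary operator on $L^2(\mu)$. Let
$$
\Lambda^\perp=\{\xi\in\mathbb T^2:\ e(\xi\cdot p)=1\text{ for all }p\in\Lambda\}
$$
be the dual group of $G$. It has $|G|$ elements. Every rational point of $\mathbb T^2$ lies in some $\Lambda^\perp$.

**Lemma 1.** *There is a norm-continuous family $(P_\xi)_{\xi\in\mathbb T^2}$ of operators on $\mathcal B$ such that:*

*(a) for every $\Lambda$, the operator $P_\Lambda$ is conjugate to $\bigoplus_{\xi\in\Lambda^\perp}P_\xi$;*

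*(b) $\langle P_\xi^nf,\varphi\rangle=\int (U_\xi^nf)\,\varphi\,d\mu$ for $f\in\mathcal D$, $\varphi\in C^1(M)$ and $n\ge0$;*

*(c) $\|P_\xi^n\|\le2K$ for all $n\ge0$, and the essential spectral radius of $P_\xi$ is at most $\sigma$.*

*Proof.* Choose $N$ so that the values of $F$ are distinct modulo $N\mathbb Z^2$. For each value $p$ of $F$, let $L_p:\mathcal B\to\mathcal B$ be the block of $P_{N\mathbb Z^2}$ from component $0$ to component $p$. It is bounded, and $L_pf=(\mathbf 1_{\{F=p\}}f)\circ T^{-1}$ for $f\in\mathcal D$. For every $\Lambda$ we therefore have
$$
(P_\Lambda h)_g=\sum_pL_ph_{g-p},
$$
first on $\mathcal D^G$ and then on $\mathcal B^G$ by density. Define the trigonometric polynomial
$$
P_\xi=\sum_p e(\xi\cdot p)\,L_p .
$$
For $\xi\in\Lambda^\perp$ let $J_\xi h=(e(-\xi\cdot g)h)_{g\in G}$. Then $P_\Lambda J_\xi=J_\xi P_\xi$, and Fourier inversion on $G$ gives (a).

The map $J_\xi$ preserves both norms, and $(J_\xi f)\circ T_\Lambda^{-1}=J_\xi U_\xi f$ for functions $f$. So for rational $\xi$, (B1) gives (b), and (B2) gives
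$$
\|P_\xi^nh\|\le K\sigma^n\|h\|+K|h|_w .
$$
For fixed $n,f,\varphi,h$, both sides of (b) and of this inequality are continuous in $\xi$. Hence both statements hold for all $\xi$. The inequality and Hennion's theorem give (c). $\square$

The summand $P_0=P_{\mathbb Z^2}$ already accounts for the simple eigenvalue $1$ of $P_\Lambda$. By (a) and (B3),
$$
r(P_\xi)<1\qquad\text{for every rational }\xi\ne0. \tag{2}
$$
This gives no uniformity in $\Lambda$. To obtain it by compactness, we must extend (2) to irrational $\xi$.

## 4. Aperiodicity

By Lemma 1(c), $r(P_\xi)\le1$ for all $\xi$.

**Lemma 2.** *We have $r(P_\xi)=1$ if and only if $U_\xi$ has an eigenfunction in $L^1(\mu)$.*

*Proof.* Suppose that $r(P_\xi)<1$. By Lemma 1(b), $\int (U_\xi^nf)\varphi\,d\mu\to0$ for all $f\in\mathcal D$ and $\varphi\in C^1(M)$. As $U_\xi$ is an isometry, this extends by density to all $f\in L^1(\mu)$. An eigenfunction $k$ would have an eigenvalue of modulus $1$. It would then satisfy $\int k\varphi\,d\mu=0$ for all $\varphi$, which is impossible.

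Suppose that $r(P_\xi)=1$. By Lemma 1(c), $P_\xi h=\rho h$ for some $h\ne0$ and $|\rho|=1$. Choose $\varphi\in C^1(M)$ with $\langle h,\varphi\rangle=1$. The powers of $P_\xi$ are bounded, so any $f\in\mathcal D$ close enough to $h$ satisfies
$$
\Big|\int(\rho^{-n}U_\xi^nf)\,\varphi\,d\mu-1\Big|=\big|\langle P_\xi^n(f-h),\varphi\rangle\big|\le\tfrac12\qquad\text{for all }n\ge0 .
$$
The averages $\frac1n\sum_{j<n}\rho^{-j}U_\xi^jf$ converge in $L^1(\mu)$ to a function $k$ with $U_\xi k=\rho k$. This is von Neumann's mean ergodic theorem, which extends from $L^2$ to $L^1$ by density because the averages are contractions of $L^1$. Averaging the last display gives $|\int k\varphi\,d\mu-1|\le\frac12$, so $k\neq0$. $\square$

**Proposition 3.** *We have $r(P_\xi)<1$ for every $\xi\ne0$.*

*Proof.* The set $H=\{\xi:r(P_\xi)\ge1\}$ is closed, by upper semicontinuity. Suppose that it contains some $\xi\ne0$. Lemma 2 gives $k\ne0$ and $|\rho|=1$ with
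$$
e(\xi\cdot F)\,k=\rho\;k\circ T .
$$
For $m\in\mathbb Z$, set $k_m=(k/|k|)^m$ where $k\ne0$, and $k_m=0$ elsewhere. Then $k_m$ is bounded and non-zero, and
$$
e(m\xi\cdot F)\,k_m=\rho^m\,k_m\circ T .
$$
By Lemma 2 again, $m\xi\in H$. So $H$ contains the closure of $\mathbb Z\xi$, which is a non-trivial closed subgroup of $\mathbb T^2$. Such a subgroup is either finite or contains a circle subgroup. In both cases it contains a non-zero point of finite order, that is, a non-zero rational point. This contradicts (2). $\square$

## 5. Reality

By (B3), we can choose $s\in(\sigma,1)$ with $\operatorname{Sp}(P_0)\setminus\{1\}\subset\{|z|<s\}$. By perturbation theory, for $\xi$ in an open neighbourhood $V$ of $0$, the spectrum of $P_\xi$ consists of a part in $\{|z|<s\}$ and one simple eigenvalue $\lambda(\xi)$.

This eigenvalue and its spectral projection $\Pi_\xi$ are continuous in $\xi$, with $\lambda(0)=1$ and $\Pi_0\mathbf 1=\mathbf 1$. Shrink $V$ so that, on $V$,
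$$
\operatorname{Re}\lambda(\xi)>s\qquad\text{and}\qquad a(\xi):=\langle\Pi_\xi\mathbf 1,\mathbf 1\rangle\ne0 .
$$

**Proposition 4.** *We have $\lambda(\xi)\in(s,1]$ for every $\xi\in V$.*

*Proof.* Fix $\xi\in V$ and let $S_n=\sum_{j=0}^{n-1}F\circ T^j$. By (1),
$$
S_n\circ\iota\circ T^n=\sum_{j=0}^{n-1}F\circ\iota\circ T^{n-j}=-\sum_{j=0}^{n-1}F\circ T^{n-j-1}=-S_n .
$$
Since $\iota\circ T^n$ preserves $\mu$, the law of $S_n$ is symmetric. Hence $\chi_n=\int e(\xi\cdot S_n)\,d\mu$ is real. By Lemma 1(b),
$$
\chi_n=\langle P_\xi^n\mathbf 1,\mathbf 1\rangle=a(\xi)\lambda(\xi)^n+O(s^n).
$$
Therefore $\lambda(\xi)=\lim_{n\to\infty}\chi_{n+1}/\chi_n$ is real. It exceeds $s$ by the choice of $V$, and it is at most $r(P_\xi)\le1$. $\square$

## 6. Proof of the theorem

An upper semicontinuous function on a compact set attains its maximum. By Proposition 3, there is therefore $s'\in[s,1)$ such that $r(P_\xi)\le s'$ for all $\xi\notin V$. Fix any $\delta\in(0,1-s')$, and put
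$$
V_\delta=\{\xi\in V:\ \lambda(\xi)\ge1-\delta\}.
$$
This is a neighbourhood of $0$ that does not depend on $\Lambda$.

By Lemma 1(a) and Proposition 4, the spectrum of $P_\Lambda$ in $\{|z|\ge1-\delta\}$ consists exactly of the eigenvalues $\lambda(\xi)\in[1-\delta,1]$ with $\xi\in\Lambda^\perp\cap V_\delta$. Each such $\xi$ contributes multiplicity one. These eigenvalues are resonances, since $1-\delta>\sigma$. This proves the spectral inclusion, and gives
$$
N_\Lambda=|\Lambda^\perp\cap V_\delta|\le|G| .
$$

For the lower bound, choose an integer $q\ge2$ with $(-1/q,1/q)^2\subset V_\delta$. Cut $\mathbb T^2$ into $q^2$ half-open squares of side $1/q$. One of them contains at least $|G|/q^2$ points of the group $\Lambda^\perp$. Subtracting one of these points from each of them gives as many distinct points of $\Lambda^\perp\cap V_\delta$. Hence $N_\Lambda\ge|G|/q^2$, and we may take $c=1/(2q^2)$.

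Finally, the eigenvalue $1$ is simple, so there is a resonance in $[1-\delta,1)$ as soon as $|G|>q^2$. $\blacksquare$

## Appendix. Sources for (B1)–(B3)

**(B1).** The construction of $\mathcal B$ and the continuity of the pairing are in [DZ1, §2 and Lemma 3.9]. The space $\mathcal D$ is $C^1(M)$ or $C^1(M)/\cos\theta$, according to whether one completes $C^1$ densities with respect to $\mu$ or to $d\ell\,d\theta$. Our proof covers both conventions.

The norms are built from suprema of integrals $\int_Wh\psi$ over short stable curves $W$, and of differences of such integrals over two neighbouring curves. Each curve, or pair of curves, lies over one obstacle. Thus $\mathcal B_\Lambda=\mathcal B^G$, and its norm is within a factor $2$ of the maximum norm.

For separation of points see [DZ3, Lemma 3.8]. We recall why $C^1$ test functions suffice, a fact also used in [T]. A non-zero $h\in\mathcal B$ has $\int_Wh\psi\neq0$ for some $W$ and some $\psi\in C^1(W)$. Multiply $\psi$ by a smooth unimodal cut-off vanishing near the ends of $W$, and average smoothly over small translates of the curve in the $\theta$ direction. The resulting functionals have the form $\langle\cdot,\varphi\rangle$ with $\varphi\in C^1(M)$. They are uniformly bounded on $\mathcal B$, because the cut-off is an average of indicators of subcurves. As the cut-off tends to $1$ and the translations shrink, they converge to $\int_W(\cdot)\psi$ on $\mathcal D$, hence on $\mathcal B$. So one of them does not vanish at $h$.

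**(B2).** The compact embedding and the inequality are proved in [DZ1]; see Proposition 2.3 there. For the form stated here and the dependence of the constants, see [DZ2, Theorems 2.2 and 2.7]; the latter is Theorem 2.5 in the arXiv version. The growth factor $\eta$ of [DZ2] equals $1$, since the billiard map preserves $\mu$.

The constants depend only on local data: bounds on the free path, on the curvature and on the $C^3$ norms of the obstacles. These data are the same for all covers. The same uniformity is used in [T, §2.2]. Direct estimates for twisted operators can also be found in [DPZ, §3].

**(B3).** This is [DZ1, Theorem 2.5], applied to the Sinai billiard on the flat torus $\mathbb R^2/\Lambda$.
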